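\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\en}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hl}{\hat{\ell}}
\newcommand{\Mo}{M^{\rm o}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\begin{document}
\title{Classification of Local Third-Order Laws in Turbulence\\ and a 4/5-Law on Spheroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local 4/3-, 4/5- and 4/15-laws of Duchon--Robert, Eyink and Novack recover the energy defect
of a weak Euler solution from third moments of velocity increments averaged over a sphere of
separation vectors. We determine all laws of this kind. Let the cube of the increment be integrated
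against an arbitrary tensor-valued measure with compact support, and divided by the length scale.
We prove that the result converges for every $L^3$ solution if and only if the sine transform of the
measure obeys two explicit linear conditions. The limit is then always a multiple of the energy defect.
If either condition is violated, convergence fails for a steady flow of Onsager-critical regularity.
The criterion yields a new 4/5-law on spheroids, with the same constant for every aspect ratio.
It also shows that a triaxial ellipsoid carries only the analogue of the 4/3-law, that the purely
longitudinal law requires the uniform angle average, and that no nontrivial law is supported on finitely
many lines or planes through the origin.
\end{abstract}

\section{Introduction}

Kolmogorov's 4/5-law \cite{K41} was derived for homogeneous, isotropic ensembles. It is now known to
hold for individual flows and locally in spacetime. Three results lead to this conclusion, and we begin by
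recalling them in three dimensions.

The first is due to Duchon and Robert \cite{DR}. If $u\in L^3$ is a weak solution of the incompressible
Euler equations, its energy defect $D(u)$ is the distribution defined by
\begin{equation}
\partial_t(\tfrac12|u|^2)+\nabla\cdot[(\tfrac12|u|^2+p)u]=-D(u). \label{bal}
\end{equation}
Write $\delta u(\ell)=u(x+\ell,t)-u(x,t)$. They proved that, for a smooth even mollifier $\varphi$,
\begin{equation}
\frac1\en\int \nabla\varphi(\ell)\cdot\delta u(\en\ell)\,|\delta u(\en\ell)|^2\,d\ell\longrightarrow 4D(u)
\label{DRlaw}
\end{equation}
in distributions as $\en\to0$. From this they obtained the local 4/3-law
\begin{equation}
\frac1\en\int_{S^2} s\cdot\delta u(\en s)\,|\delta u(\en s)|^2\,d\omega(s)\longrightarrow-\frac43D(u),
\label{43}
\end{equation}
assuming that the left side has a limit. Here $\omega$ is the uniform probability measure on the sphere.

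The second is Eyink's local 4/5-law \cite{Ey03},
\begin{equation}
\frac1\en\int_{S^2}[s\cdot\delta u(\en s)]^3\,d\omega(s)\longrightarrow-\frac45D(u), \label{45}
\end{equation}
together with the 4/15-law for the mixed longitudinal and transverse moment. He too assumed that the
limits exist. His proof replaces $\varphi$ by the matrix $\varphi(|\ell|)\,\hl\otimes\hl$, where
$\hl=\ell/|\ell|$, and controls the pressure by observing that the divergence of this matrix is a gradient.

The third is the theorem of Novack \cite{No}, who removed the assumption on the limits. He proved all three
spherical laws in every dimension $d\geq2$, for solutions in $L^3_{t,x}\cap C_tL^2_x$. Recent accounts of the
subject are given in \cite{DDII,Dr}.

Each of these theorems concerns a particular way of weighting the separations and the velocity components.
They leave open whether other weightings give exact laws, and whether such laws could detect something other
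than $D(u)$. They also leave open whether the uniform average in (\ref{45}) is needed. This has some practical
interest, since experiments often sample one line or one plane of separations, and simulations use finitely
many directions \cite{TKE}.

We answer these questions by a necessary and sufficient condition, valid for arbitrary tensor-valued weights.
The laws (\ref{DRlaw})--(\ref{45}) are special cases. Among the new cases is the following. Fix any $\beta>0$
and, for $s\in S^2$, put
\begin{equation}
\ell=(s_1,s_2,\beta s_3),\qquad N=(s_1,s_2,s_3/\beta),\qquad J=(-s_2,s_1,0). \label{lNJ}
\end{equation}
Thus $\ell$ runs over a spheroid of aspect ratio $\beta$, the vector $N$ is normal to it, and $J$ is azimuthal.
Then, with $\delta u=\delta u(\en\ell)$, every $L^3$ weak solution satisfies
\begin{equation}
\frac1\en\int_{S^2}\Big\{\beta^2(N\cdot\delta u)^3+3(1-\beta^2)(N\cdot\delta u)(J\cdot\delta u)^2\Big\}\,d\omega(s)
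\longrightarrow-\frac45D(u). \label{sph}
\end{equation}
The theorem of Eyink and Novack is the case $\beta=1$.

Section 2 contains the classification and four corollaries. Section 3 considers the inviscid limit and the
relation to other work.

Our notation is as follows. We work on $\T^d=\R^d/\Z^d$ with $d\geq2$, and $\|\cdot\|_r$ is the norm of
$L^r=L^r((0,T)\times\T^d)$. The pressure is $p=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$, which belongs to
$L^{3/2}$ by the Calder\'on--Zygmund inequality. For symmetric tensors we write $K(a,b)=K_{ij}a_ib_j$,
$M[a,b,c]=M_{ijk}a_ib_jc_k$ and $M[v]=M[v,v,v]$. The Fourier transform is
$\widehat f(\xi)=\int e^{-i\xi\cdot\ell}f(\ell)\,d\ell$. A field $u\in L^3(\T^d)$ belongs to $B^{1/3}_{3,\infty}$
if $\|\delta u(h)\|_{L^3(\T^d)}\leq C|h|^{1/3}$.

\section{The Main Theorem}

By a \emph{kernel} we mean a family $M=(M_{ijk})$ of finite signed Borel measures on $\R^d$ with compact support,
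symmetric in the three indices. Its odd part is $\Mo(A)=\frac12(M(A)-M(-A))$. Its \emph{structure function} and
its \emph{symbol} are
\begin{equation}
S_M^\en(u)=\frac1\en\int M(d\ell)[\delta u(\en\ell)],\qquad m(\xi)=\int\sin(\xi\cdot\ell)\,M(d\ell).
\end{equation}
For $u\in L^3$ the map $h\mapsto\delta u(h)^{\otimes3}$ is continuous into $L^1$, so $S_M^\en(u)$ is a well-defined
element of $L^1$.

\begin{Th}
For a kernel $M$, the following statements are equivalent.
\begin{itemize}
\item[(a)] There is a constant $\kappa$ such that, for every weak Euler solution $u\in L^3$,
\begin{equation}
S_M^\en(u)\longrightarrow-4\kappa D(u)\quad\mbox{in distributions as }\en\to0. \label{law}
\end{equation}
\item[(b)] The space average $\int_{\T^d}S_M^\en(u)\,dx$ has a limit as $\en\to0$ whenever $u$ is a uniform limit
of smooth steady Euler solutions and belongs to $B^{1/3}_{3,\infty}$ and to $C^\alpha$ for all $\alpha<1/3$.
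\item[(c)] For all $\xi,\eta\in\R^d$ with $\xi\cdot\eta=0$,
\begin{equation}
m(\xi)[\eta,\eta,\eta]=0\qquad\mbox{and}\qquad m(\xi)[\xi,\xi,\eta]=0. \label{symb}
\end{equation}
\item[(d)] There are a symmetric matrix field $K$ and a scalar field $q$ on $\R^d$, both even, integrable and
compactly supported, such that in distributions
\begin{equation}
\Mo[v]=-(v\cdot\nabla)K(v,v)\quad\mbox{for all }v\in\R^d,\qquad\nabla\cdot K=\nabla q. \label{pot}
\end{equation}
\end{itemize}
When these hold, $K$ and $q$ are unique, and one may take $\kappa=\int q\,d\ell$. This number equals
$\int\ell_i\,M_{iii}(d\ell)$ for each fixed $i$.
\end{Th}

We call such a kernel \emph{admissible}, and we call $(K,q)$ its \emph{potentials}.

Statement (a) gives (b) on using a test function of time alone. The statements that follow the equivalence are also
quickly checked. Testing the second equation of (\ref{pot}) against linear functions gives
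\begin{equation}
\int K\,d\ell=\kappa I,\qquad\kappa:=\int q\,d\ell, \label{mass}
\end{equation}
and testing the first against $\ell_i$ gives the other formula for $\kappa$. The Fourier transform of (\ref{pot}) is
\begin{equation}
m(\xi)[v]=(\xi\cdot v)\,\widehat K(\xi)(v,v),\qquad\widehat K(\xi)\,\xi=\widehat q(\xi)\,\xi. \label{potF}
\end{equation}
This determines $K$ and $q$. Since $m$ is bounded and $K$ is integrable, it also shows that
\begin{equation}
|\widehat K(\xi)|\leq C\min(1,|\xi|^{-1}). \label{decay}
\end{equation}
We prove the remaining implications in four steps.

\medskip\noindent\emph{Step 1: (d) implies (a).}
We prove an error bound that allows for viscosity. For a weak Navier--Stokes solution, let $D(u)$ denote the total
dissipation, defined by (\ref{bal}) with $-\nu\Delta(\frac12|u|^2)$ added on the left. It equals $\nu|\nabla u|^2$
when $u$ is smooth. Put
$$\Omega(\en)=\sup_{|h|\leq\en}\|\delta u(h)\|_3 .$$

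\begin{Prop}
Let $M$ satisfy (d). Let $u$ be a weak solution with viscosity $\nu\geq0$ and $\|u\|_3\leq\Lambda$. If $\nu>0$,
assume also that $\nu\|\nabla u\|_2^2\leq\Lambda$. Then, for $\psi\in C_c^\infty((0,T)\times\T^d)$ and $0<\en\leq1$,
\begin{equation}
\big|\langle S_M^\en(u)+4\kappa D(u),\psi\rangle\big|\leq
C\Big(\Omega(\en)^2+\en+\nu+\frac{\sqrt\nu}{\en}\,\Omega(\en)\Big), \label{err}
\end{equation}
where $C$ depends only on $M$, $\psi$, $T$ and $\Lambda$.
\end{Prop}

Since $\Omega(\en)\to0$ for every $u\in L^3$, the case $\nu=0$ gives (a).

To prove (\ref{err}), we first move the test function to the midpoint. Define
$$\widetilde S=\frac1\en\iint\!\int\psi(x+\tfrac12\en\ell,t)\,M(d\ell)[\delta u(\en\ell)]\,dx\,dt .$$
By the triangle inequality, $\|\delta u(\en\ell)\|_3\leq C\Omega(\en)$ for $\ell$ in a bounded set. Hence
\begin{equation}
|\langle S_M^\en(u),\psi\rangle-\widetilde S|\leq C\Omega(\en)^3\leq C\Omega(\en)^2. \label{mid}
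\end{equation}
A shift of $x$ shows that the continuous function $h\mapsto\iint\psi(x+h/2,t)\,\delta u(h)^{\otimes3}\,dx\,dt$ is odd.
So $\widetilde S$ depends only on $\Mo$.

Let a prime denote evaluation at $(x',t)$, and set $\mathcal L=\partial_t+u\cdot\nabla_x+u'\cdot\nabla_{x'}$.
For every matrix test function $\Phi$ on $(0,T)\times\T^d\times\T^d$,
\begin{equation}
\iiint\Big\{u_iu_j'\,\mathcal L\Phi_{ij}+p\,u_j'\,\partial_{x_i}\Phi_{ij}+p'u_i\,\partial_{x_j'}\Phi_{ij}\Big\}+V=0,
\label{two}
\end{equation}
where $V=\nu\iiint u_iu_j'(\Delta_x+\Delta_{x'})\Phi_{ij}$. For $\Phi=\chi(t)\,\phi_1(x)\otimes\phi_2(x')$ this is the
product rule for the absolutely continuous functions $t\mapsto\int u\cdot\phi_1\,dx$ and $t\mapsto\int u\cdot\phi_2\,dx$.
The general case follows by density, because all products of $u,u',p,p'$ in (\ref{two}) are integrable.

Suppose for the moment that $K$ and $q$ are smooth. Put $K^\en=\en^{-d}K(\cdot/\en)$ and $q^\en=\en^{-d}q(\cdot/\en)$,
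and take
$$\Phi=\psi(X,t)\,K^\en(h),\qquad X=\tfrac12(x+x'),\quad h=x'-x,$$
periodized in $x'$. Equivalently, $x$ is integrated over $\T^d$ and $x'$ over $\R^d$. The matrix $\Phi$ is symmetric,
and it is unchanged when $x$ and $x'$ are exchanged. With $\delta u=u'-u$ and $\bar u=\frac12(u+u')$,
$$\mathcal L\Phi=(\partial_t\psi+\bar u\cdot\nabla\psi)K^\en+\psi\,(\delta u\cdot\nabla)K^\en .$$

In the first term of (\ref{two}) we may replace $u_iu_j'$ by $\frac12(u_iu_j+u_i'u_j'-\delta u_i\delta u_j)$. The first
two of these products contribute equally. Against $u_iu_j$, the term $u'\cdot\nabla_{x'}\Phi$ integrates to zero by
incompressibility. Using the first equation of (\ref{pot}) for the cubic term in $\delta u$, we find
\begin{align}
\iiint u_iu_j'\,\mathcal L\Phi_{ij}={}&\iint u_iu_j(\partial_t+u\cdot\nabla)\Psi_{ij}+\tfrac12\widetilde S\notag\\
&-\tfrac12\iiint(\partial_t\psi+\bar u\cdot\nabla\psi)K^\en(\delta u,\delta u), \label{inert}
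\end{align}
where $\Psi(x,t)=\int\psi(x+h/2,t)K^\en(h)\,dh$.

For the pressure terms, put $Q^\en=K^\en+q^\en I$. The second equation of (\ref{pot}) gives
$$\partial_{x_i}\Phi_{ij}=\tfrac12Q^\en_{ij}\partial_i\psi-\partial_{x_j'}(\psi q^\en),\qquad
\partial_{x_j'}\Phi_{ij}=\tfrac12Q^\en_{ij}\partial_j\psi-\partial_{x_i}(\psi q^\en).$$
The two gradients integrate to zero against $u'$ and $u$ respectively. Since $pu'+p'u=pu+p'u'-\delta p\,\delta u$, the
pressure terms in (\ref{two}) add up to
\begin{equation}
\iint p\,u\cdot\Gamma-\tfrac12\iiint\delta p\;Q^\en(\nabla\psi,\delta u), \label{press}
\end{equation}
where $\Gamma(x,t)=\int Q^\en(h)\nabla\psi(x+h/2,t)\,dh$.

If $\nu>0$, we write $\Delta_x+\Delta_{x'}=(\nabla_x+\nabla_{x'})^2-2\nabla_x\cdot\nabla_{x'}$ and integrate by parts:
\begin{equation}
V=\nu\iiint\Delta\psi\;K^\en(u,u')-2\nu\iiint\psi\,K^\en(\partial_ku,\partial_ku'). \label{visc}
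\end{equation}
Combining (\ref{two})--(\ref{press}) yields the exact identity
\begin{align}
\tfrac12\widetilde S&+\iint\Big\{u_iu_j(\partial_t+u\cdot\nabla)\Psi_{ij}+p\,u\cdot\Gamma\Big\}+V\notag\\
&=\tfrac12\iiint\Big\{(\partial_t\psi+\bar u\cdot\nabla\psi)K^\en(\delta u,\delta u)
+\delta p\;Q^\en(\nabla\psi,\delta u)\Big\}. \label{id}
\end{align}

To remove the smoothness assumption, convolve $K$, $q$ and $\Mo$ with an even mollifier. This preserves (\ref{pot}).
As the mollifier shrinks, the potentials converge in $L^1$ and the kernels converge against continuous functions, with
uniformly bounded supports. Thus (\ref{id}), with $V$ given by (\ref{visc}), holds under (d) alone.

We now estimate the terms. The Calder\'on--Zygmund inequality gives
$$\|\delta p(h)\|_{3/2}\leq C\|\delta(u\otimes u)(h)\|_{3/2}\leq C\Lambda\|\delta u(h)\|_3 .$$
So the right side of (\ref{id}) is $O(\Omega(\en)^2)$. By (\ref{mass}), both $\nabla_{x,t}(\Psi-\kappa\psi I)$ and
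$\Gamma-2\kappa\nabla\psi$ are uniformly $O(\en)$. The double integral on the left of (\ref{id}) is therefore
$$2\kappa\iint\Big\{\tfrac12|u|^2\partial_t\psi+(\tfrac12|u|^2+p)\,u\cdot\nabla\psi\Big\}+O(\en)
=2\kappa\langle D(u),\psi\rangle+O(\en+\nu).$$

The first term of (\ref{visc}) is $O(\nu)$. In the second, replacing $\psi(X,t)$ by $\psi(x,t)$ costs at most
$C\en\nu\|\nabla u\|_2^2\leq C\en$. What remains is bounded by $C\nu\|\nabla u\|_2\|K^\en*\nabla u\|_2$. The mean of
$|e^{i\xi\cdot h}-1|^2$ over $|h|\leq\en$ is at least $c\min(1,\en|\xi|)^2$. So (\ref{decay}) and Plancherel's theorem give
$$\|K^\en*\nabla u\|_2\leq\frac C\en\sup_{|h|\leq\en}\|\delta u(h)\|_2\leq\frac C\en\,\Omega(\en).$$
These bounds and (\ref{mid}) prove the proposition. $\Box$

\medskip\noindent\emph{Step 2: (c) implies (d).}
For $\xi\neq0$ put $n=\xi/|\xi|$, and write $v=(n\cdot v)n+\eta$ with $\eta\perp n$. By (\ref{symb}),
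$$m(\xi)[v]=(n\cdot v)^3m(\xi)[n,n,n]+3(n\cdot v)\,m(\xi)[n,\eta,\eta].$$
Hence (\ref{potF}) is solved by the real, even functions
$$\widehat q(\xi)=\frac{m(\xi)[n,n,n]}{|\xi|},\qquad
\widehat K(\xi)(v,v)=(n\cdot v)^2\,\widehat q(\xi)+\frac{3\,m(\xi)[n,\eta,\eta]}{|\xi|}.$$
Their inverse transforms are real, even tempered distributions satisfying (\ref{pot}). We must show that they are
integrable and compactly supported.

Each entry of $\widehat K$, and $\widehat q$ too, is a finite sum of terms $y(\xi)\,m_{ijk}(\xi)$, with $y$ smooth away
from the origin and homogeneous of degree $-1$. Since $d\geq2$, such a $y$ is locally integrable. Its inverse transform
is a locally integrable function, smooth away from the origin and homogeneous of degree $1-d$
\cite[Theorems 3.2.3, 7.1.16, 7.1.18]{Ho}. Thus $K$ and $q$ are sums of convolutions of such functions with the measures
$\Mo_{ijk}$. They are locally integrable, smooth off $\supp\Mo$, and tend to zero at infinity.

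Off $\supp\Mo$, the first equation of (\ref{pot}) says that $K(v,v)$ is constant in the direction $v$. Therefore
\begin{equation}
K(\ell)(v,v)=0\quad\mbox{if the ray }\{\ell+sv:s\geq0\}\mbox{ misses }\supp\Mo. \label{ray}
\end{equation}
If $\ell$ is outside the convex hull of $\supp\Mo$, this applies to at least one of $\pm v$ for every $v$. So $K$ vanishes
outside the hull. There $\nabla q=0$, and hence $q=0$. This proves (d).

\medskip\noindent\emph{Step 3: a smooth steady flow that detects the failure of (c).}
For the rest of the proof we suppose that (c) fails, and we construct a flow violating (b). The space average of
$\delta u(h)^{\otimes3}$ is odd in $h$, so we may assume $M=\Mo$. Let $M$ be supported in $|\ell|\leq\rho$, and put
$L=3\rho+2$.

Orthogonal pairs of rational vectors are dense among all orthogonal pairs, and $m$ is continuous. So (\ref{symb}) fails
for some $\xi,\eta$ parallel to orthogonal nonzero vectors $k,k'\in\Z^d$. Put $n=k/|k|$ and $e=k'/|k'|$. Let $\lambda_0$
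and $\lambda_1$ be the images of the measures $M[e,e,e]$ and $M[n,n,e]$ under the map $\ell\mapsto n\cdot\ell$. They are
odd measures on $[-\rho,\rho]$, and they are not both zero. Set $\lambda=\lambda_0$ if $\lambda_0\neq0$, and
$\lambda=\lambda_1$ otherwise.

Since $\lambda$ is odd and nonzero, there is $f\in C_c^\infty((0,\rho+1))$ with $\int f\,d\lambda>0$. Choose $r\in(0,1)$
so small that $\supp f\subset(r,\rho+1)$ and
$$F(z):=\int f(z+s)\,\lambda(ds)>0\quad\mbox{for }|z|\leq r.$$

Our flows take values in the span of $n$ and $e$ and depend only on $y=(y_1,y_2)=(n\cdot x,e\cdot x)$. Let $w=f(y_1)e$,
a plane jet. Fix a nonzero $g\in C_c^\infty((0,r))$ and define a second flow $U$ as follows.
\begin{itemize}
\item If $\lambda_0\neq0$, let $U=g(y_1)e$, another jet.
\item If $\lambda_0=0$, let $U$ be the circular vortex $g(|y|)(-y_2n+y_1e)$, repeated with period $L$ in $y_2$.
\end{itemize}
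A jet is a steady Euler solution with zero pressure. The vortex is a steady solution with pressure
$-\int_{|y|}^\infty sg(s)^2\,ds$, which vanishes for $|y|\geq r$. The supports of $w$ and $U$ are disjoint. Hence
$W=aw+bU$ is a smooth steady solution for all $a,b\in\R$. Its velocity and pressure are supported in $-1<y_1<\rho+1$.

Consider the cubic polynomial
$$\tau(a,b)=\frac1{L^2}\int_{\R\times(0,L)}\int M(d\ell)[\delta W(\ell)]\,dy .$$
Let a prime denote a shift by $\ell$. Because the supports are disjoint,
$$\delta w\otimes\delta U\otimes\delta U=w'\otimes U\otimes U-w\otimes U'\otimes U'.$$
The two terms contribute equally to $\tau$, as is seen by shifting $y$ and using the oddness of $M$. So the coefficient
of $ab^2$ in $\tau$ is
\begin{equation}
\frac6{L^2}\int_\R\int_0^L\int f(y_1+n\cdot\ell)\,M(d\ell)[e,U(y),U(y)]\,dy_2\,dy_1. \label{coef}
\end{equation}

For the jet, $\int_0^LU\otimes U\,dy_2=\sigma(y_1)\,e\otimes e$. For the vortices, the mixed component is odd in $y_2$, so
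that $\int_0^LU\otimes U\,dy_2=\sigma(y_1)\,n\otimes n+\tilde\sigma(y_1)\,e\otimes e$. The term with $\tilde\sigma$ does not
contribute, because $\lambda_0=0$ in this case. In both cases $\sigma$ is nonnegative, not identically zero, and supported
in $[-r,r]$. Thus (\ref{coef}) equals $6L^{-2}\int\sigma F\,dy_1>0$.

The polynomial $\tau$ is therefore nonzero. By homogeneity we can fix $a$ and $b$ so that $\tau(a,b)=1$.

\medskip\noindent\emph{Step 4: (b) implies (c).}
Put $P_1=1/|k|$ and $P_2=1/|k'|$. A function of $y$ with periods $P_1$ and $P_2$ defines a function on $\T^d$. Since $k$
and $k'$ are linearly independent, its mean over $\T^d$ equals its mean over a period rectangle.

Choose scales $\en_j>0$, $j\geq1$, such that
$$\frac{P_2}{L\en_j}\in\Z,\qquad L\en_j\leq2^{-j-1}P_1,\qquad\en_{j+1}\leq4^{-j}\en_j .$$
We call $-\rho-1<y_1<2\rho+1$ the strip of $W$. It has width $L$, and it contains the support of $\delta W(\ell)$ for all
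$|\ell|\leq\rho$. In the band $2^{-j}P_1<y_1<2^{1-j}P_1$, place as many translates of $W(y/\en_j)$ as will fit with their
rescaled strips disjoint. Let $W_j$ be their sum, extended with period $P_1$ in $y_1$.

The strips occupy a volume fraction $\theta_j\in[2^{-j-1},2^{-j}]$ of the torus. For separations up to $\rho\en_j$, the
increments of different copies have disjoint supports. Since $\tau=1$, it follows that
$\int_{\T^d}S_M^{\en_j}(W_j)\,dx=\theta_j/\en_j$. Define
$$u_j=(-1)^j(\en_j/\theta_j)^{1/3}\,W_j,\qquad u=\sum_{j\geq1}u_j .$$
We have $|W_j|\leq C$ and $|\nabla W_j|\leq C/\en_j$, and $W_j$ vanishes off a set of measure $\theta_j$. Thus
\begin{equation}
\int_{\T^d}S_M^{\en_j}(u_j)\,dx=(-1)^j,\qquad
\|\delta u_j(h)\|_{L^3(\T^d)}\leq C\en_j^{1/3}\min\Big(1,\frac{|h|}{\en_j}\Big). \label{uj}
\end{equation}

Also $\|u_j\|_{C^\alpha}\leq C\,2^{j/3}\en_j^{1/3-\alpha}$, which is summable for $0\leq\alpha<1/3$. The bands are
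disjoint, so the partial sums are smooth steady solutions. They converge uniformly to $u$, and $u\in C^\alpha$ for all
$\alpha<1/3$. Summing the bound in (\ref{uj}) over the lacunary scales gives $u\in B^{1/3}_{3,\infty}$. Thus $u$ is one of
the flows in (b).

For $|h|\leq\rho\en_j$ and $j\geq2$, the same bound gives
$$\|\delta(u-u_j)(h)\|_{L^3(\T^d)}\leq C\en_j^{1/3}
\Big[\Big(\frac{\en_j}{\en_{j-1}}\Big)^{2/3}+\Big(\frac{\en_{j+1}}{\en_j}\Big)^{1/3}\Big]=o(\en_j^{1/3}).$$
By trilinearity and H\"older's inequality,
$$\int_{\T^d}S_M^{\en_j}(u)\,dx=(-1)^j+o(1).$$
So (b) fails, and Theorem 1 is proved. $\Box$

\medskip
The known laws follow at once. For (\ref{DRlaw}), take $K=\varphi I$ and $q=\varphi$. Next, suppose that $M$ is isotropic,
so that $m(O\xi)[Ov]=m(\xi)[v]$ for all orthogonal $O$. Choosing $O$ to fix $\xi$ and to reverse $\xi^\perp$ gives
(\ref{symb}). Thus \emph{every isotropic kernel is admissible}. For (\ref{43}) and (\ref{45}) the constants are
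$\kappa=\int s_1^2\,d\omega=\frac13$ and $\kappa=\int s_1^4\,d\omega=\frac15$. Their difference gives the 4/15-law, summed
over the two transverse components.

For purely longitudinal moments, isotropy of the weight is also necessary.

\begin{Cor}
Let $\mu$ be a finite signed measure on $\R^d$ with compact support and no atom at $0$. Then
$$\frac1\en\int[\hl\cdot\delta u(\en\ell)]^3\,\mu(d\ell)$$
converges in distributions for every weak Euler solution $u\in L^3$ if and only if the even part of $\mu$ is invariant
under the orthogonal group. The limit is then $-\frac{12}{d(d+2)}\big(\int|\ell|\,d\mu\big)D(u)$.
\end{Cor}

In particular, $\omega$ is the only even probability measure on $S^2$ for which (\ref{45}) holds, with any constant on
the right.

For the proof we may assume that $\mu$ is even, since only its even part enters $\Mo$. Sufficiency and the constant follow
from the preceding remarks and $\int_{S^{d-1}}s_1^4\,d\omega=3/(d(d+2))$.

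Conversely, convergence implies (b), hence (c). The second condition in (\ref{symb}) gives
$$\int\sin(s\,\xi\cdot\ell)\,(\xi\cdot\ell)^2(\eta\cdot\ell)\,|\ell|^{-3}\mu(d\ell)=0\qquad(s\in\R,\ \eta\perp\xi).$$
Expanding in $s$ shows that each polynomial $\xi\mapsto\int(\xi\cdot\ell)^{2j}|\ell|^{-3}\mu(d\ell)$, $j\geq2$, has
vanishing tangential derivatives. It is therefore radial.

Let $\mu'$ be the difference between $\mu$ and its image under an orthogonal map. The powers $(\xi\cdot\ell)^{2j}$ span the
homogeneous polynomials in $\ell$ of degree $2j$. So $\int P\,|\ell|^{-3}d\mu'=0$ for every homogeneous polynomial $P$ of
even degree at least four. Taking $P$ divisible by $|\ell|^4$, we see that the even measure $|\ell|\mu'$ annihilates all
even polynomials. It therefore annihilates all polynomials, and $\mu'=0$. $\Box$

\medskip
Measuring all components of the velocity does not make up for having too few directions.

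\begin{Cor}
If an admissible kernel is supported in a closed cone of Lebesgue measure zero, then $\Mo=0$ and $\kappa=0$. This applies,
in particular, to any finite union of lines or hyperplanes through the origin.
\end{Cor}

We may take the cone $\mathcal C$ to be symmetric, so that it contains $\supp\Mo$. Any $\ell\notin\mathcal C$ lies in an
open convex cone disjoint from $\mathcal C$. By (\ref{ray}), $K(\ell)(v,v)=0$ for all $v$ in that open cone, so
$K(\ell)=0$. Thus the integrable function $K$ vanishes almost everywhere, and (\ref{pot}) gives $\Mo=0$. $\Box$

\medskip
We turn to laws supported on a surface in $\R^3$. Let $B$ be a positive definite symmetric matrix, and put
$$E=\{\ell:\ell\cdot B\ell<1\},\qquad N=B\ell .$$
Let $K$ and $q$ be even polynomial fields in $E$, extended by zero outside. Suppose that
\begin{equation}
(v\cdot\nabla)K(v,v)=0\ \mbox{ and }\ \nabla\cdot K=\nabla q\ \mbox{ in }E,\qquad KN=qN\ \mbox{ on }\partial E.
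\label{bvp}
\end{equation}
We have $\nabla1_E=-\hat N\,dA$, where $\hat N=N/|N|$ and $dA$ is surface area. So (\ref{pot}) holds for the odd kernel
\begin{equation}
M[v]=(\hat N\cdot v)\,K(v,v)\,dA\quad\mbox{on }\partial E. \label{surf}
\end{equation}
The choice $K=I$, $q=1$ always solves (\ref{bvp}). It gives the analogue of the 4/3-law, with kernel
$(\hat N\cdot v)|v|^2\,dA$. On a spheroid there is another solution.

\begin{Cor}
For every $\beta>0$ and every weak Euler solution $u\in L^3((0,T)\times\T^3)$, the law (\ref{sph}) holds in distributions.
\end{Cor}

Take $B=\operatorname{diag}(1,1,\beta^{-2})$ and $J=e_3\times\ell$, in agreement with (\ref{lNJ}). In $E$ define
\begin{align}
K&=\beta^2\big[(1-\ell\cdot B\ell)B+N\otimes N\big]+3(1-\beta^2)\,J\otimes J, \label{Ksph}\\
q&=(2\beta^2-1)(\ell_1^2+\ell_2^2)+\ell_3^2+1-\beta^2 . \notag
\end{align}
We verify the three conditions in (\ref{bvp}).

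The operator $v\cdot\nabla$ sends $\ell\cdot B\ell$ to $2N\cdot v$, sends $N\cdot v$ to $v\cdot Bv$, and annihilates
$J\cdot v$. This gives the first condition. For the second,
$$\nabla\cdot K=\beta^2\big[(\tr B)N-BN\big]-3(1-\beta^2)(\ell_1,\ell_2,0)
=\big((4\beta^2-2)\ell_1,\,(4\beta^2-2)\ell_2,\,2\ell_3\big)=\nabla q .$$
For the third, $J\cdot N=0$ gives $KN=\beta^2|N|^2N$ on $\partial E$. There $\ell_3^2=\beta^2(1-\ell_1^2-\ell_2^2)$, so that
$$\beta^2|N|^2=1+(\beta^2-1)(\ell_1^2+\ell_2^2)=q .$$

In the parametrization (\ref{lNJ}) we have $\hat N\,dA=4\pi\beta N\,d\omega(s)$. Hence (\ref{surf}) is $4\pi\beta$ times the
kernel in (\ref{sph}), which is therefore admissible. Its constant is
$\kappa=\int\ell_3\,M_{333}(d\ell)=\int s_3^4\,d\omega=\frac15$. $\Box$

\medskip
For $\beta\neq1$ this kernel is not a superposition of the earlier ones. For the kernels in (\ref{DRlaw}) and for all
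isotropic kernels, $\widehat K(\xi)$ is a multiple of the identity on $\xi^\perp$. This property is preserved by rotation,
dilation, translation and superposition. Taking $\xi$ along $e_1$, it forces $K_{22}-K_{33}$ to have zero integral over
almost every plane $\ell_1={\rm const}$. For (\ref{Ksph}), however, the mean of $K_{22}-K_{33}$ over such a section of $E$
is $\frac34(1-\beta^2)(5\ell_1^2-1)$.

Ellipsoids carry no further laws.

\begin{Cor}
Let $E\subset\R^3$ be an ellipsoid centered at the origin. The space of odd admissible kernels supported on $\partial E$
has dimension one if the three semi-axes are distinct, and dimension two otherwise.
\end{Cor}

Thus the 4/3- and 4/5-laws span all laws on a sphere, and their analogues span all laws on a spheroid.

Let $M$ be such a kernel. By Step 2, its potentials vanish outside $\overline E$ and are smooth in $E$, where
$(v\cdot\nabla)K(v,v)=0$. A solution of this equation is called a Killing tensor. On a connected open subset of $\R^3$,
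every Killing tensor is such that $K(v,v)$ is a quadratic form with constant coefficients in $v$ and $\ell\times v$
\cite{Th}. As $K$ is even, the mixed terms are absent. After solving $\nabla\cdot K=\nabla q$ in $E$, we can write
$$K(v,v)=q_0|v|^2+A(v,v)+G(\ell\times v,\ell\times v),\qquad q=q_0-\tfrac12\,\ell\cdot H\ell,$$
where $q_0\in\R$, the symmetric matrices $A$ and $G$ are constant, and $H=(\tr G)I-G$. The triple $(q_0,A,G)$ is determined
by $M$.

The surface part of $\nabla\cdot K=\nabla q$ is the boundary condition in (\ref{bvp}). It reads
\begin{equation}
AN-\ell\times G(\ell\times N)+\tfrac12(\ell\cdot H\ell)N=0\quad\mbox{when }\ell\cdot N=1. \label{bc}
\end{equation}
Conversely, each solution of (\ref{bc}) gives an admissible kernel by (\ref{surf}). The parameter $q_0$ is free, so it
remains to count the pairs $(A,G)$.

Taking the scalar product of (\ref{bc}) with $\ell$ gives $H=-(AB+BA)$. Given this relation, (\ref{bc}) is equivalent to
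$$\ell\times Z(\ell)=0,\qquad Z(\ell):=(AN)\times N-G(\ell\times N),$$
which extends to all $\ell$ by homogeneity.

Choose axes in which $B=\operatorname{diag}(b_1,b_2,b_3)$. The vector $Z(e_i)=b_i^2(Ae_i)\times e_i$ is both parallel and
perpendicular to $e_i$, so it vanishes. Hence $A$ is diagonal, and so are $H$ and $G$. Let $a_i$ and $g_i$ be the entries
of $A$ and $G$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, with no summation,
$$2a_ib_i=-(g_j+g_k),\qquad Z_i=\big[(a_j-a_k)b_jb_k-g_i(b_k-b_j)\big]\ell_j\ell_k .$$
Setting $\ell_i=0$ shows that $\ell\times Z\equiv0$ holds exactly when the three brackets vanish. After eliminating the
$a_i$, this becomes
$$\begin{pmatrix}3(b_3-b_2)&-b_2&b_3\\ b_1&3(b_1-b_3)&-b_3\\ -b_1&b_2&3(b_2-b_1)\end{pmatrix}
\begin{pmatrix}g_1\\ g_2\\ g_3\end{pmatrix}=0 .$$
The determinant is $24(b_3-b_2)(b_1-b_3)(b_2-b_1)$. If the $b_i$ are distinct, then $G=A=0$. If, say, $b_1=b_2$, the
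determinant vanishes while the first and third rows are independent. The solutions then form a line. $\Box$

\section{Discussion}

Proposition 1 shows that every admissible kernel gives an inertial-range law at large Reynolds number. Let $u^\nu$ be Leray
solutions with bounded initial energy that form a precompact family in $L^3$. Then $\Omega(\en)\to0$ uniformly in $\nu$,
and (\ref{err}) gives
\begin{equation}
\lim_{\en_0\to0}\ \limsup_{\nu\to0}\ \sup_{\en_\nu\leq\en\leq\en_0}
\big|\langle S_M^\en(u^\nu)+4\kappa D(u^\nu),\psi\rangle\big|=0
\end{equation}
with $\en_\nu=\nu^{1/2}$. If $\Omega(\en)\leq C\en^\gamma$ uniformly, with $0<\gamma<1$, then any $\en_\nu\to0$ with
$\en_\nu\gg\nu^{1/(2-2\gamma)}$ will do. For $\gamma=1/3$ this threshold is the Kolmogorov length $\nu^{3/4}$. For the
spherical laws, ranges of this kind are already known; see \cite{No,Dr}, and \cite{NT,BCPW} for long-time and statistical
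averages. As in \cite{DR,Ey03}, compactness in $L^3$ remains a hypothesis.

The negative half of Theorem 1 is unchanged if one allows only inviscid limits. Each partial sum in Step 4 is a smooth,
two-dimensional steady flow. The two-dimensional Navier--Stokes solutions with that initial value are smooth and have
bounded enstrophy. By the usual energy estimate they converge to it in $L^\infty_tL^2_x$, and hence in $L^3$. A diagonal
choice exhibits the counterexample $u$ as a strong $L^3$ limit of smooth, unforced Navier--Stokes solutions with uniformly
convergent initial data. Moreover $D(u)=0$, so imposing the local energy inequality changes nothing either. The regularity
of $u$ is also the best possible. If $\Omega(\en)=o(\en^{1/3})$, then $S_M^\en(u)\to0$ in $L^1$ for every kernel, and
$D(u)=0$.

Several ingredients of our proof come from earlier work. Identity (\ref{id}) is a weak, localized form of the tensor
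K\'arm\'an--Howarth--Monin equation, written in the midpoint variables used by Hill \cite{Hi}. The condition
$\nabla\cdot K=\nabla q$ is the property that Eyink \cite{Ey03} found and used for radial kernels. The constraints that the
statistical equations place on anisotropic third-order correlations were studied by Arad, L'vov and Procaccia \cite{ALP}.
Lacunary sums were used in \cite{Ey94,CCFS} to produce velocity fields with nonvanishing energy flux, and rough shear flows
were used as exact Euler solutions in \cite{BT}. To our knowledge, the sufficiency for arbitrary measures, the necessity of
(\ref{symb}), and the conclusions of Corollaries 1--4 beyond the isotropic laws are new.

Finally, we comment on measurements. Theorem 1 concerns laws that hold for all solutions. It does not exclude a 4/5-law
along a single direction in flows whose small scales are statistically isotropic. It shows that such a law must rest on an
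additional property of those flows. Likewise, a fixed finite quadrature on the sphere, such as the 73-direction rule of
\cite{TKE}, can be a good approximation but cannot be exact. On the other hand, (\ref{sph}) offers a free aspect ratio and
a free axis. This may be useful for data with different vertical and horizontal extent or resolution, although the constant
in (\ref{err}) depends on $\beta$. We have not tested (\ref{sph}) on numerical or experimental data.

\end{document}
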